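# Universal Dynamics in Reaction-Phase Separation Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the binary model of Osmanović and Franco, which couples phase separation to a mass-conserving autocatalytic reaction. Their simulations showed persistent, disordered dynamics when both species phase separate and repel each other. We prove that the model is dynamically universal. For any fixed coefficients in an explicit open set, every smooth finite-dimensional vector field can be reproduced, to arbitrary accuracy and on an attracting invariant manifold, by choosing only the shape of a two-dimensional container. A single mixture therefore supports attractors with any number of positive Lyapunov exponents, and can execute any finite cellular automaton. One phase separating species suffices, even with equal mobilities and no repulsion. We also obtain Lorenz attractors on an interval, and prove that nonnegative solutions of the purely diffusive model always become uniform.

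## I. Introduction

Chemical reactions can hold a demixing fluid away from equilibrium and keep its condensates in motion. Irregular dynamics have been reported in nonreciprocal mixtures [2], in Turing systems with physical interactions [3], and in mass-conserving reaction-diffusion models [4].

Osmanović and Franco [1] asked whether a minimal reactive mixture can have dynamics that are *complex*, *persistent*, and *unique* to phase separation. They derived conditions for an oscillatory instability and simulated the nonlinear equations. Disordered droplets appeared for two phase separating species with mutual repulsion and unequal mobilities, and were likened to a cellular automaton. No such states were found with one phase separating species. The full range of possible dynamics, and the necessity of phase separation, were left open. We know of no proof of chaos for this model.

How complex can a parabolic equation be? Poláčik's method of realizing vector fields [5] answers this by embedding prescribed ordinary differential equations in it. Dancer and Poláčik [6] treated spatially homogeneous scalar equations, choosing both the nonlinearity and the domain, but the resulting chaos is not attracting. Vakulenko [7] obtained attracting realizations in two-component systems with tailored, spatially varying sources. Cotler and Rubinfien [8] recently obtained robust Turing universality from a designed reaction law with many components. These results design the equation. Here the reactions and all coefficients are given and uniform in space.

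In this paper we show that the container alone can program such a mixture (Theorem 1). The main new ingredient is a planar junction that couples two neutral modes nonlinearly while letting neither pass through it. We deduce persistent chaos of arbitrary dimension and turn the automaton analogy into an exact statement. We then show that chaos also occurs on a plain interval (Theorem 2), and that sustained dynamics disappear without phase separation (Theorem 3).

## II. The Model and Its Variants

The reactions are $P+Z\to2Z$ and $Z\to P$, with rates $k_1,k_2>0$. With a common concentration unit, the nondimensional equations of [1] are

$$
\begin{aligned}
\partial_tc_P&=\nabla^2\mu_P-R,&\mu_P&=\Pi_P(c_P)+\chi c_Z-\nabla^2c_P,\\
\partial_tc_Z&=\delta\nabla^2\mu_Z+R,&\mu_Z&=\Pi_Z(c_Z)+\chi c_P-g^2\nabla^2c_Z,
\end{aligned}\tag{1}
$$

where $R=k_1c_Pc_Z-k_2c_Z$, $\delta>0$, and $\Pi_P$ is the derivative of the double well $\nu(c-\rho_0)^2(c-\rho_1)^2$. We consider three variants.

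- **(M1)** Only $P$ phase separates: $g=0$ and $\Pi_Z(c)=c$.
- **(M2)** Both do: $g>0$ and $\Pi_Z$ also derives from such a double well.
- **(M0)** Neither does: $\mu_P=c_P+\chi c_Z$ and $\mu_Z=c_Z+\chi c_P$. This variant appears only in Section V D.

A *container* is a bounded, connected, smooth domain $\Omega$. The normal derivatives of the concentrations and chemical potentials vanish on its boundary. The mean $c_T$ of $c_P+c_Z$ is conserved, and we count it among the coefficients. We assume $c_T>k_2/k_1$, so that $c_P^*=k_2/k_1$, $c_Z^*=c_T-c_P^*$ is a positive uniform equilibrium.

Let $A=-\nabla^2$ be the Neumann Laplacian and $\kappa=k_1c_Z^*$. The deviations $U=(w,z)=(c_P-c_P^*,c_Z-c_Z^*)$ obey

$$
\begin{aligned}
\dot w&=-A\,[\Pi_P(c_P^*+w)+\chi z+Aw]-\kappa w-k_1wz,\\
\dot z&=-\delta A\,[\Pi_Z(c_Z^*+z)+\chi w+g^2Az]+\kappa w+k_1wz.
\end{aligned}\tag{2}
$$

Write $X^s$ for the space with norm $\|(1+A)^su\|_{L^2}$. The phase space is $X^{0.9}\times X^{0.8}$, restricted to $\int(w+z)=0$. In one and two dimensions it consists of continuous functions.

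Let $G$ be a $C^r$ vector field on a closed ball $B\subset\mathbb R^n$. A point is *trapped* if the forward orbits of all nearby points stay in a compact subset of the interior of $B$.

**Definition.** A system *carries* $G$ if there are a $C^r$ embedding $\Psi$ of $B$ in its phase space and a constant $\tau>0$ with two properties.

1. $\Psi(x(\tau t))$ is a solution whenever $x(\cdot)$ solves $\dot x=G(x)$ in $B$.
2. If $x_0$ is trapped, every solution starting close enough to $\Psi(x_0)$ is global and satisfies
$$\|U(t)-\Psi(x(\tau t))\|\le Ce^{-ct}\|U(0)-\Psi(x_0)\|\qquad(t\ge0)$$
for some solution $x(\cdot)$ in $B$. The constants $C,c>0$ do not depend on $U(0)$.

Carrying is transitive. Suppose a system carries $G$, and $G$ carries $G'$ in the interior of its ball. By property 2, trapped points of $G'$ map to trapped points of $G$, so the embeddings and the estimates compose.

## III. Linear Stability Analysis

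Set $p_a=\Pi_P'(c_P^*)$, $p_b=\Pi_Z'(c_Z^*)$, $\beta_P=\frac12\Pi_P''(c_P^*)$ and $\beta_Z=\frac12\Pi_Z''(c_Z^*)$. On an eigenfunction of $A$ with eigenvalue $q$, the linearization of (2) is

$$
M(q)=\begin{pmatrix}-q(p_a+q)-\kappa&-\chi q\\ \kappa-\delta\chi q&-\delta q(p_b+g^2q)\end{pmatrix}.
$$

Its determinant is $qD(q)$, where

$$D(q)=\delta(p_b+g^2q)(q^2+p_aq+\kappa)+\chi\kappa-\delta\chi^2q .$$

We require stability of long waves and two neutral wavelengths.

- **(H1)** $\chi+\delta p_b>0$, that is, $D(0)>0$.
- **(H2)** $D$ has simple zeros $0<q_1<q_2$ at which $\operatorname{Tr}M<0$.

Let $\mathcal S$ be the open set of $q>0$ for which both eigenvalues of $M(q)$ have negative real part. It contains all sufficiently large $q$ and, by (H1), all sufficiently small $q$.

Adding the rows of $M(q_j)$ gives its null vector

$$e_j=(1,\zeta_j),\qquad \zeta_j=-\frac{p_a+q_j+\delta\chi}{\chi+\delta p_b+\delta g^2q_j}.$$

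Let $e_j^*$ be the left null vector with $e_j^*\cdot e_j=1$. The quadratic terms of (2) couple the neutral modes through

$$
C^i_{jk}=e_i^*\cdot\Big(-q_i\beta_P-\tfrac{k_1}2(\zeta_j+\zeta_k),\ -\delta q_i\beta_Z\zeta_j\zeta_k+\tfrac{k_1}2(\zeta_j+\zeta_k)\Big).\tag{3}
$$

The last condition is nondegeneracy.

- **(H3)** $C^1_{11},C^1_{22},C^2_{11},C^2_{22}$ and $\Delta=C^1_{12}C^2_{12}-C^1_{22}C^2_{11}$ are nonzero.

All three conditions are open.

**Model (M1).** Here (H1) reads $\chi>-\delta$, and

$$
\frac D\delta=q^2+(p_a-\chi^2)q+\kappa\Big(1+\frac\chi\delta\Big),\qquad
-\operatorname{Tr}M=\frac D\delta+(\delta+\chi^2)q-\frac{\kappa\chi}\delta.\tag{4}
$$

For $-\delta<\chi\le0$, the trace is negative wherever $D\ge0$. In that range (H2) is therefore equivalent to linear instability at some wavelength.

The left null vectors are $e_i^*=n_i(\delta,-\chi)$ with $n_i\ne0$, which gives

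$$
C^i_{jk}=n_i\Big[k_1\Big(p_a+\delta\chi+\frac{q_j+q_k}2\Big)-\delta\beta_Pq_i\Big],\tag{5}
$$

and $\Delta=\frac14n_1n_2k_1(k_1+2\delta\beta_P)(q_2-q_1)^2$. Thus (H3) excludes at most five values of $\beta_P$.

**Examples.** Take $\rho_0=\frac12$, $\rho_1=\frac32$, $k_1=k_2$ and $c_T=2$, so that $\beta_P=\beta_Z=0$. Then $C^i_{jk}=d_i(\zeta_j+\zeta_k)$, and $d_i\neq0$ because (H1) prevents $(1,1)$ from being a left null vector. Condition (H3) now says that $\zeta_1,\zeta_2$ are distinct and nonzero.

- In (M1), take $\delta=1$, $\chi=0$, $k_1=4$, $\nu=5$. Then $D=(q-1)(q-4)$ and $(\zeta_1,\zeta_2)=(4,1)$.
- In (M2), take $\delta=1$, $\chi=4$, $g=2$, $k_1=1$, and $\nu=1$ for both species. The cubic $D$ has $D(0)=3$ and $D(1)=-9$. Also $\operatorname{Tr}M=-(5q^2-2q+1)<0$ and $\zeta_j=-(q_j+3)/(4q_j+3)$.

Both examples satisfy (H1)–(H3).

## IV. Candidate Containers for Prescribed Dynamics

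**Theorem 1.** *Fix coefficients of (M1) or (M2) satisfying (H1)–(H3). Let $F$ be a smooth vector field on $\mathbb R^n$, $B$ a closed ball, $r\ge1$ and $\epsilon>0$. There is a container $\Omega\subset\mathbb R^2$ in which (2) carries a field $G$ with*

$$\|G-F\|_{C^r(B)}<\epsilon,\qquad \sup_{x\in B}\|\Psi(x)\|_{L^\infty}<\epsilon.\tag{6}$$

*Moreover, $\Omega$ contains $n$ disjoint discs such that, in the state $\Psi(x)$, the averages of $c_P$ over them satisfy*

$$\big|(\langle c_P\rangle_i-\alpha_i)/\alpha_0-x_i\big|<\epsilon\tag{7}$$

*for constants $\alpha_0>0$ and $\alpha_1,\dots,\alpha_n$.*

For small $\epsilon$, the second bound in (6) keeps both concentrations positive. This section builds the containers, and Section V A completes the proof.

### A. Two reductions

The first tool is a standard invariant manifold statement, derived in Section S1.

**Lemma 1.** *Consider, as $\varepsilon\to0$, the systems*

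$$\dot x=f_\varepsilon(x,y),\qquad\dot y=-\mathcal B_\varepsilon y+\tilde f_\varepsilon(x,y),\qquad(x,y)\in\mathbb R^n\times Y.$$

*Here $\mathcal B_\varepsilon$ is sectorial on a Hilbert space $Y'$, and $Y$ is its fractional power space of a fixed order $\alpha\in[0,1)$. Both spaces may depend on $\varepsilon$. Assume the following, with $C$ independent of $\varepsilon$.*

- *$\|e^{-t\mathcal B_\varepsilon}\|_{Y\to Y}\le Ce^{-\Lambda_\varepsilon t}$ and $\|e^{-t\mathcal B_\varepsilon}\|_{Y'\to Y}\le Ct^{-\alpha}e^{-\Lambda_\varepsilon t}$, where $\Lambda_\varepsilon\to\infty$.*
- *For $x$ in a fixed neighborhood of $B$ and $\|y\|\le1$, the map $f_\varepsilon$ and the $Y'$-valued map $\tilde f_\varepsilon$ have $C^{r+2}$ norms at most $C$.*
- *$f_\varepsilon(\cdot,0)\to F$ uniformly on that neighborhood.*

*Then, for small $\varepsilon$, the system carries fields $G_\varepsilon\to F$ in $C^r(B)$, with $\Psi(x)=(x,\sigma_\varepsilon(x))$ and $\sigma_\varepsilon\to0$ uniformly.*

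Call $F$ *realizable* if (6) can be achieved for all $B,r,\epsilon$. Realizability is preserved by smooth changes of variables and by limits in $C^\infty_{\rm loc}$.

It also passes from a family of ordinary differential equations to its limit in Lemma 1. Indeed, realize the member with index $\varepsilon$ up to a $C^{r+2}$ error of size $\varepsilon$. The perturbed family still satisfies the lemma, and transitivity applies.

Using $y-s(x)$ as the fast variable gives a special case.

**Substitution rule.** If $\dot x=f(x,y)$, $\dot y=(s(x)-y)/\varepsilon+\tilde f(x,y)$ is realizable for all small $\varepsilon>0$, with $f,\tilde f,s$ smooth and fixed, then so is $\dot x=f(x,s(x))$.

The second tool replaces the container by a graph with vertex masses $m_a>0$ and edge conductances $\gamma_{ab}>0$. Its Laplacian

$$(L\phi)(a)=m_a^{-1}\sum_b\gamma_{ab}\,(\phi(a)-\phi(b))$$

is self-adjoint for $\langle\phi,\psi\rangle=\sum_am_a\phi(a)\psi(a)$. The *graph system* is (2) with $L$ in place of $A$, on the hyperplane $\langle w+z,1\rangle=0$.

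**Lemma 2.** *Fix a connected planar weighted graph, $r\geq 1$ and $\varrho>0$. There are planar containers $\Omega_h$, with one disc for each vertex, that carry fields converging to the graph system in $C^r(\{|U|\le\varrho\})$ as $h\to0$. The disc averages of $\Psi(U)$ converge uniformly to the vertex values of $U$. For small $h$, $\|\Psi(U)\|_{L^\infty}\le C\varrho$, where $C$ depends only on the masses and on an upper bound for the conductances.*

For reaction-diffusion systems, such reductions are due to Hale and Vegas and to Morita [9]. Section S2 gives a proof for (2). Designing spectra through graphs goes back to Colin de Verdière [10]. Here we must also prescribe triple products of eigenfunctions, while keeping the graph planar.

### B. Junctions without leakage

A *junction* is a nonempty finite collection of weighted paths joined in parallel between two terminals, 1 and 2. It is *admissible* if its Laplacian on the interior vertices, with both terminals held at zero, has spectrum in $\mathcal S$.

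Since $q_j\notin\mathcal S$, there is then a unique profile $\psi_j$ that equals 1 at terminal $j$, vanishes at the other terminal $j'$, and satisfies $L\psi_j=q_j\psi_j$ at interior vertices. Define the *leaks* and *overlaps*

$$Y_j=\sum_a\gamma_{aj'}\psi_j(a),\qquad T_j=\sum_{a\ {\rm interior}}m_a\psi_j(a)^2\psi_{j'}(a).$$

**Lemma 3.** *Every vector in $\mathbb R^4$ equals $(Y_1,Y_2,T_1,T_2)$ for some admissible junction.*

*Proof.* Parallel connection adds these vectors. Multiplying all masses and conductances by a positive number scales the vector and leaves the profiles unchanged. The attainable vectors therefore form a convex cone. It suffices to show that any linear functional $(\lambda_1,\dots,\lambda_4)$ that is nonnegative on this cone is zero.

Take a path with $k$ interior vertices of unit mass and all conductances equal to a small $\eta$. Its interior spectrum lies in $(0,4\eta)\subset\mathcal S$. At distance $l\le k$ from terminal $j$ we have $\psi_j=(-\eta/q_j)^l(1+O(\eta))$. Hence

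$$Y_j=\eta^{k+1}(-1/q_j)^k(1+O(\eta)),\qquad T_j=O(\eta^{k+2}).$$

The closure of the cone thus contains $v_k=((-1/q_1)^k,(-1/q_2)^k,0,0)$. These vectors satisfy

$$v_0+(q_1+q_2)v_1+q_1q_2v_2=0.$$

All three coefficients are positive, so the functional vanishes on $v_0$ and $v_1$. Since $q_1\ne q_2$, this gives $\lambda_1=\lambda_2=0$.

Now take one interior vertex of unit mass, joined to terminal $j$ by conductance $\gamma_j$. There $\psi_j=\gamma_j/(\gamma_1+\gamma_2-q_j)$, and the functional equals $\psi_1\psi_2(\lambda_3\psi_1+\lambda_4\psi_2)$. For large $\gamma_1+\gamma_2$, both $\psi_j$ are positive and their ratio is arbitrary, so $\lambda_3,\lambda_4\ge0$. For small $\gamma_1+\gamma_2$, both are negative and their ratio is arbitrary, so $\lambda_3,\lambda_4\le0$. ∎

Cancelling a linear response by means of internal masses is related to the single-frequency network synthesis of Milton and Seppecher [11]. Lemma 3 does so at two eigenvalues at once and leaves both nonlinear overlaps free.

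### C. Networks of neutral modes

Let $\Gamma$ be a connected, simple, planar bipartite graph whose two classes of nodes have types 1 and 2. A node index on $q$, $e$ or $C$ will stand for the type of that node. For a node $i$, put $a_i=C^i_{12}$ and $b_i=C^i_{jj}$, where $j$ is the opposite type.

**Lemma 4.** *For all real $s_i,t_i$, and all real $T_{ij}$ indexed by ordered pairs of neighbors, the field*

$$\dot x_i=s_ix_i+t_ix_i^2+\sum_{j\sim i}\big(2a_iT_{ij}x_ix_j+b_iT_{ji}x_j^2\big)\tag{8}$$

*is realizable.*

*Proof.* **The graph.** Represent node $i$ by a hub of mass 1, joined by a conductance $\gamma_i$ to its own leaf of mass $m_i$. Replace each edge $ij$ by a junction between the two hubs, with terminals numbered by type. By Lemma 3 we can give it zero leaks and overlaps $T_{ij},T_{ji}$. Multiply all junction masses and conductances by a small $\theta>0$. The resulting graph is connected and planar.

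Let $\phi_i$ equal 1 at hub $i$, $-\vartheta_i$ at its leaf, the profile issuing from hub $i$ in each adjacent junction, and 0 elsewhere. Write $\theta J_{ik}$ for the sum of $m_a\phi_i(a)^k$ over interior junction vertices. Choose positive $m_i,\vartheta_i,\gamma_i$ by

$$
m_i\vartheta_i=1+\theta J_{i1},\qquad
m_i\vartheta_i^3=1+\theta\Big(J_{i3}-\frac{t_i}{C^i_{ii}}\Big),\qquad
\gamma_i=\frac{q_im_i\vartheta_i}{1+\vartheta_i}.\tag{9}
$$

As $\theta\to0$, we have $m_i,\vartheta_i\to1$, $\gamma_i\to q_i/2$ and $\|\phi_i\|^2\to2$.

**Exact eigenfunctions.** The equation $L\phi_i=q_i\phi_i$ holds in the junctions by construction and at leaf $i$ by (9). It holds at neighboring hubs because the leaks vanish, and trivially at all remaining vertices other than hub $i$. The first relation in (9) gives $\langle\phi_i,1\rangle=0$. Hence $\langle L\phi_i-q_i\phi_i,1\rangle=0$, which forces the equation at hub $i$ too.

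The $\phi_i$ are orthogonal, since those of equal type have disjoint supports and those of different type have different eigenvalues. Their only triple products that can be nonzero are

$$\langle\phi_i^2,\phi_i\rangle=\theta t_i/C^i_{ii},\qquad\langle\phi_i^2,\phi_j\rangle=\theta T_{ij}\quad(j\sim i).\tag{10}$$

**The remaining spectrum.** The rows of $L$ at interior junction vertices do not depend on $\theta$. The other rows converge to those of isolated hub-leaf pairs. The limit matrix is block triangular. Its eigenvalues are $0$ and $q_i$ for each node, together with the interior spectra of the junctions.

The $\phi_i$ account for all eigenvalues that converge to $q_1$ or $q_2$. By connectedness, $0$ is simple for $\theta>0$. For small $\theta$, every other eigenvalue therefore lies in $\mathcal S$. The uniform mode decays at rate $\kappa$ on the mass hyperplane. So the linearized graph system has kernel spanned by the $e_i\phi_i$, and is exponentially stable on an invariant complement.

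**Reduction.** Fix such a $\theta$ and replace each $\gamma_i$ by $\gamma_i+\varepsilon\gamma_i'$. Then $L$ changes by $\varepsilon L'$, where $\langle\phi_i,L'\phi_j\rangle$ vanishes for $i\ne j$ and equals $\gamma_i'(1+\vartheta_i)^2$ for $i=j$. The first-order change of the linearization, projected on its kernel, is consequently diagonal, with entries

$$\big(e_i^*\cdot M'(q_i)e_i\big)\frac{\gamma_i'(1+\vartheta_i)^2}{\|\phi_i\|^2}.$$

The first factor equals $q_iD'(q_i)/\operatorname{Tr}M(q_i)\ne0$. We choose $\gamma_i'$ so that the entry is $s_i$.

Write $U=\varepsilon(\sum_ix_ie_i\phi_i+y)$, with $y$ in the stable complement, and use the time $\varepsilon t$. The graph system now satisfies Lemma 1 with $\Lambda_\varepsilon$ of order $1/\varepsilon$. By self-adjointness of $L$ and (3), its limit is

$$\dot x_i=s_ix_i+\|\phi_i\|^{-2}\sum_{j,k}C^i_{jk}\langle\phi_i,\phi_j\phi_k\rangle x_jx_k.\tag{11}$$

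For each $\varepsilon$, apply Lemma 2 with $\varrho=O(\varepsilon)$. Take $h$ so small that the error in the scaled variables is below $\varepsilon$ in $C^{r+2}$. Lemma 1 and transitivity show that (11) is realizable, with $\|\Psi\|_{L^\infty}=O(\varepsilon)$. Since $\phi_j$ vanishes at hub $i$ for $j\neq i$, the average of $w$ over the disc of hub $i$ is

$$\langle w\rangle_i=\varepsilon\,(x_i+o(1)).\tag{12}$$

By (10), the field (11) is (8) with its quadratic terms multiplied by $\theta/\|\phi_i\|^2$. Use $\theta x/2$ as the variable and let $\theta\to0$. ∎

## V. Analytical Results

### A. A container generating arbitrary dynamics

We now pass from (8) to all vector fields. Generating general dynamics from quadratic systems with fast variables follows the strategy used by Vakulenko [7]. The steps below respect the special form of (8) and the planarity of $\Gamma$.

*Proof of Theorem 1.* **Step 1: constant terms.** Attach to node $i$ a new node $l$ of the opposite type. For a real $f_i$ and a large $\Xi$, set

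$$s_l=\Xi,\qquad t_l=-1,\qquad T_{il}=0,\qquad T_{li}=f_i/(b_i\Xi^2).$$

With $x_l=\Xi+y$ we get $\dot y=-\Xi y-y^2+O(1/\Xi)$, while $\dot x_i$ gains the term $f_i(1+y/\Xi)^2$. By Lemma 1, we may replace $s_ix_i+t_ix_i^2$ in (8) by any polynomial $\pi_i(x_i)$ of degree at most two.

**Step 2: nonreciprocal couplings.** Put $T_{ij}=W_{ij}/\Xi$ and replace every $x_i$ by $\Xi+x_i$. The contribution of edge $ij$ to $\dot x_i$ becomes

$$(\text{an affine function of }x_i)+2(a_iW_{ij}+b_iW_{ji})\,x_j+O(1/\Xi).$$

The affine function can be cancelled by the choice of $\pi_i$. Set $K_{ij}=2(a_iW_{ij}+b_iW_{ji})$. The linear map $(W_{ij},W_{ji})\mapsto(K_{ij},K_{ji})$ has determinant $4\Delta\ne0$. Letting $\Xi\to\infty$, we find that

$$\dot x_i=\pi_i(x_i)+\sum_{j\sim i}K_{ij}x_j\tag{13}$$

is realizable on $\Gamma$, with $K_{ij}$ and $K_{ji}$ chosen independently.

**Step 3: crossings.** Consider (13) on an arbitrary graph, made connected by adding couplings with coefficient zero. Draw an arc $j\to i$ for each coupling, with finitely many transversal double crossings.

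An arc can be subdivided by a relay. Introduce a node with $\dot y=(x_j-y)/\varepsilon$ and replace $K_{ij}x_j$ by $K_{ij}y$. By the substitution rule, it suffices to realize the subdivided networks.

After subdivisions, each crossing lies in its own disc and involves arcs $a\to a'$ and $b\to b'$. Their endpoints lie on the boundary of the disc in the cyclic order $a,b,a',b'$. Put at the crossing a node with $\dot y=(x_a+x_b-y)/\varepsilon$, and replace the two couplings by

$$K_{a'a}(y-x_b),\qquad K_{b'b}(y-x_a).$$

The new arcs are four spokes and the two sides $ba'$ and $ab'$, so they do not cross. The substitution rule recovers the original couplings. This is the linear analogue of the exclusive-or crossover in planar circuits [12].

Once all crossings are removed, one more relay on every arc makes the graph simple and bipartite. Hence (13) is realizable on every graph.

**Step 4: polynomials.** Because $4uv=(u+v)^2-(u-v)^2$, any polynomial field can be written as

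$$F(x)=\ell_0(x,v_1,\dots,v_m),\qquad v_k=\ell_k(x,v_1,\dots,v_{k-1})^2,$$

with affine maps $\ell_k$. For positive $\varepsilon_k,\eta_k$, consider

$$
\dot x=\ell_0(x,v),\qquad
\dot y_k=\frac{\ell_k(x,v)-y_k}{\varepsilon_k}+y_k^2,\qquad
\dot v_k=\frac{y_k^2-v_k}{\eta_k}.\tag{14}
$$

Replace $v_k$ by the coordinate $y_k-\eta_kv_k$, whose time derivative is affine. The only nonlinear terms left are the squares $y_k^2$, each in its own equation. So (14) has the form (13) and is realizable.

Apply the substitution rule to $v_1,y_1,v_2,y_2,\dots$ in that order. What remains is $\dot x=F(x)$. Polynomials are dense in $C^\infty_{\rm loc}$, which proves (6).

Throughout these steps, the original $x_i$ remain node coordinates, up to translations and a common positive factor. The limit in (12) is taken after those constants are fixed. This proves (7). ∎

The limit $h\to0$ in Lemma 2 is unchanged if the coefficients of (2) are perturbed by $O(h)$ within the same variant. The container can therefore be chosen so that Theorem 1 holds in it for all sufficiently nearby coefficients.

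### B. Emergence of chaotic attractors

**Corollary 1.** *Fix coefficients satisfying (H1)–(H3). For every $N$, some planar container has an attractor with positive topological entropy and at least $N$ positive Lyapunov exponents. It attracts an open set of initial data and persists under small changes of the coefficients.*

*Proof.* Suspend the product of $N$ copies of a hyperbolic automorphism of the two-torus. Embed this Anosov flow in some $\mathbb R^n$ and extend it with strong normal contraction. The resulting field $F$ has a hyperbolic attractor with $N$ unstable directions. By structural stability [13], every $C^1$-close field $G$ has an orbit-equivalent hyperbolic attractor. Its points are trapped, so property 2 of the definition applies. ∎

Chaos does not require a designed container. We use the following computer-assisted theorem of Capiński, Turaev and Zgliczyński [14]. For an open set of $\alpha,\lambda>0$, the Shimizu–Morioka system

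$$\dot x_1=x_2,\qquad\dot x_2=x_1-\lambda x_2-x_1x_3,\qquad\dot x_3=-\alpha x_3+x_1^2\tag{15}$$

has a Lorenz attractor. It lies in a bounded trapping region where every orbit has a positive maximal Lyapunov exponent, and it persists under small smooth perturbations. The role of (15) as a normal form is described in [15].

**Theorem 2.** *Let $\delta,\chi>0$ with $\delta\ne\chi^2$. For a nonempty open set of interval lengths and remaining coefficients, model (M1) on an interval carries a three-dimensional field with a Lorenz attractor, at positive concentrations.*

*Proof.* With $\bar\rho=(\rho_0+\rho_1)/2$,

$$p_a=12\nu(c_P^*-\bar\rho)^2-\nu(\rho_1-\rho_0)^2,\qquad\beta_P=12\nu(c_P^*-\bar\rho).$$

So any $p_a<0$, $\beta_P$ and $k_1,\kappa>0$ can be obtained with positive $\rho_0,\rho_1,k_2$, by taking $\bar\rho$ large. Choose

$$q_1=\frac{(\delta+\chi)(\delta+\chi^2)}{4\chi},\qquad\kappa=\frac{4\delta q_1^2}{\delta+\chi},\qquad p_a=\chi^2-5q_1<0.$$

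By (4), $D=\delta(q-q_1)(q-4q_1)$ and $-\operatorname{Tr}M=D/\delta+(\delta+\chi^2)(q-q_1)$.

On an interval of length $\pi/\sqrt{q_1}$, the modes are $\cos ns$, $0\le s\le\pi$, with eigenvalues $n^2q_1$. The matrix $M(q_1)$ is nonzero and nilpotent, and $M(4q_1)$ has a simple zero eigenvalue. All other eigenvalues are uniformly stable.

Now vary the two zeros $q_1,q_2$ of $D$ and the first positive eigenvalue $q$ of $A$. The determinants of $M(q)$ and $M(4q)$ vanish simply at $q_1=q$ and $q_2=4q$, respectively. Where both vanish,

$$-\operatorname{Tr}M(q)=(\delta+\chi^2)q-\frac{4\chi q^2}{\delta+\chi},$$

and the chosen point is a simple zero of this function. By the inverse function theorem, changes of size $O(\varepsilon)$ give $\det M(q)=-\varepsilon^2$, $\operatorname{Tr}M(q)=-\varepsilon\lambda$, and an eigenvalue $-\varepsilon\alpha$ of $M(4q)$.

Let $(w_1,z_1)$ be the coefficients of $\cos s$, and put

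$$w_1=\varepsilon^{3/2}x_1,\qquad M_{11}(q)w_1+M_{12}(q)z_1=\varepsilon^{5/2}x_2.$$

These are coordinates because $M_{12}\neq0$. Write $\varepsilon^2x_3$ for the amplitude of the slow eigenvector on $\cos2s$, and $\varepsilon^2y$ for the stable remainder.

In the time $\varepsilon t$, the nonlinear terms in the equations for $x_1,x_2,x_3,y$ are divided by $\varepsilon^{5/2},\varepsilon^{7/2},\varepsilon^3,\varepsilon^3$. The only nonlinear term larger than $O(\varepsilon^{7/2})$ is proportional to $\varepsilon^3x_1^2\cos^2s$, and it has no $\cos s$ component. Lemma 1 therefore applies, with the function spaces of Section S2 and $\Lambda_\varepsilon$ of order $1/\varepsilon$. The limit is

$$\dot x_1=x_2,\qquad\dot x_2=x_1-\lambda x_2+ax_1x_3,\qquad\dot x_3=-\alpha x_3+bx_1^2.$$

At $\varepsilon=0$, the first row of $M(q_1)$ is $q_1(\delta,-\chi)$, and $n_2=4/(3(\delta+\chi^2))$. The calculation leading to (5) gives

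$$
\begin{aligned}
a&=q_1\big[k_1(\chi^2+\delta\chi-\tfrac52q_1)-\delta\beta_Pq_1\big],\\
b&=\tfrac12n_2\big[k_1(\chi^2+\delta\chi-4q_1)-4\delta\beta_Pq_1\big].
\end{aligned}
$$

Both decrease linearly in $\beta_P$. Their zeros coincide only if $\chi(\chi+\delta)=2q_1$, that is, if $\delta=\chi^2$. Choose $\beta_P$ between the zeros. Then $ab<0$, and a rescaling of the variables gives (15).

The attractor persists for small $\varepsilon$, and $U=O(\varepsilon^{3/2})$ ensures positivity. Further parameter changes of size $O(\varepsilon^3)$ do not affect the limit, which gives an open set. ∎

### C. Executing discrete rules

In [1], sites are called occupied when a concentration exceeds a threshold, and approximate update rules are inferred from simulations. In a suitable container, any prescribed rule holds exactly.

**Corollary 2.** *Fix coefficients satisfying (H1)–(H3) and any map $\Phi:\{0,1\}^N\to\{0,1\}^N$, such as the Game of Life on a finite grid. There is a planar container with $N$ marked discs and thresholds with the following property. For each configuration $\omega$, all solutions from a nonempty open set of initial data have occupancy pattern $\Phi^k(\omega)$ at nearly equally spaced times $t_k$, for every $k\ge0$. A disc is occupied when its average of $c_P$ exceeds its threshold.*

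*Proof.* We use Branicky's construction with two registers and a clock [16]. Choose a smooth $\tilde\Phi$ equal to $\Phi(\omega)$ within distance $\frac14$ of each $\omega$, in the maximum norm. Choose a smooth $\psi\ge0$ that vanishes on $(-\infty,0]$ and has $\int_0^\pi\psi(\sin t)\,dt=\log100$. On $\mathbb R^N\times\mathbb R^N\times\mathbb C$, let $F$ be

$$
\dot x=\psi(-\operatorname{Im}\xi)(y-x),\qquad
\dot y=\psi(\operatorname{Im}\xi)(\tilde\Phi(x)-y),\qquad
\dot\xi=(1+i-|\xi|^2)\xi.
$$

Let $\Sigma_\omega$ consist of the points with $x,y$ within $\frac14$ of $\omega$ and $\xi\in[1-\eta,1+\eta]$. Start there with $\xi=1$. During the first half-turn, $x$ is frozen and $y-\Phi(\omega)$ shrinks by a factor 100. During the second, $y$ is frozen and $x-y$ shrinks by the same factor. Both registers end within $0.03$ of $\Phi(\omega)$.

The clock contracts radially. For small $\eta$, the return map to the ray $\xi>0$ therefore sends each $\Sigma_\omega$ into the relative interior of $\Sigma_{\Phi(\omega)}$. The same holds for every $C^1$-close field, so the points $(\omega,\omega,1)$ are trapped. Apply Theorem 1 with a sufficiently small $\epsilon<\frac18$, and use the thresholds $\alpha_i+\alpha_0/2$. Property 2 supplies the open sets of initial data. ∎

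### D. Relaxation without phase separation

For (M0), strict convexity of the free energy means $|\chi|<1$, and (H1) reads $\chi>-\delta$. At $\chi=0$ this is the mass-action SIS epidemic model, whose convergence was studied by Deng and Wu [17]. The next argument allows cross-diffusion.

**Theorem 3.** *Let $|\chi|<1$ and $\chi>-\delta$. In any container, every global, nonnegative classical solution of (M0) converges in $L^2$ to a uniform equilibrium.*

*Proof.* The field $m=w+z$ has mean zero, and

$$\dot w=\nabla^2(d_{11}w+d_{12}m)-k_1c_Zw,\qquad\dot m=\nabla^2(d_{21}w+d_{22}m),$$

where $d_{11}=1-\chi$, $d_{12}=\chi$, $d_{21}=(1-\chi)(1-\delta)$ and $d_{22}=\delta+\chi$. The diagonal entries and the determinant $\delta(1-\chi^2)$ are positive. Hence some $\omega>0$ satisfies

$$(d_{12}+\omega d_{21})^2<4\omega d_{11}d_{22}.$$

Take $\omega=|d_{12}/d_{21}|$ if both entries are nonzero, and take $\omega$ small or large otherwise.

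Since $c_Z\geq0$, the functional $H=\int(w^2+\omega m^2)$ obeys $\dot H\le-c\int(|\nabla w|^2+|\nabla m|^2)$ for some $c>0$. So $H$ converges. Let $\bar w$ be the mean of $w$. By the Poincaré inequality, the bounded nonnegative function $V=H-|\Omega|\bar w^2$ is integrable in time.

The mean satisfies $\dot{\bar w}=-Q'(\bar w)+O(V)$, where $Q'(s)=k_1s(c_Z^*-s)$. Differentiating $Q(\bar w)$ gives $\int_0^\infty Q'(\bar w)^2dt<\infty$. As $\bar w$ is bounded and Lipschitz, it converges to $0$ or to $c_Z^*$. Then $V$ converges too, and its integrability forces $V\to0$. ∎

## VI. Discussion and Conclusion

Under (H1)–(H3), the model of [1] displays every structurally stable finite-dimensional behavior in some planar container. Attractors obtained in this way persist under changes of the initial data and of the coefficients. The first example in Section III shows that this requires neither a second phase separating species, nor repulsion, nor unequal mobilities. Its matrix $M(q)$ is triangular, so the uniform state has no oscillatory instability either. If $P$ is made purely diffusive in that example, Theorem 3 applies and all nonnegative solutions relax. For these reactions and this example, phase separation is what makes the difference.

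The results have limits. The attractors have small amplitude and evolve slowly, and the containers in Theorem 1 have very thin channels for which we give no quantitative bounds. We do not prove that the large droplets simulated in [1] are chaotic. Theorem 3 assumes nonnegativity, which constant cross-diffusion need not preserve when $\chi\ne0$. It remains open whether universality holds in convex containers, or for mixtures whose only instability is oscillatory.

## S1. Elimination of Fast Variables

*Proof of Lemma 1.* Multiply $f_\varepsilon$ and $\tilde f_\varepsilon$ by a smooth cutoff that equals 1 near $B\times\{\|y\|\le\frac12\}$ and is supported where the assumed bounds hold. Their $C^{r+2}$ norms are then bounded globally and uniformly in $\varepsilon$.

We use the invariant manifold theorem with asymptotic phase [18]. When $\Lambda_\varepsilon$ is large relative to these bounds, it gives an invariant graph

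$$\sigma_\varepsilon(x)=\int_{-\infty}^0e^{s\mathcal B_\varepsilon}\tilde f_\varepsilon\big(x(s),\sigma_\varepsilon(x(s))\big)\,ds,$$

where $x(s)$ is the orbit of $G_\varepsilon=f_\varepsilon(\cdot,\sigma_\varepsilon)$ through $x$. The graph is uniformly bounded in $C^{r+1}$: derivatives of $x(s)$ grow at a fixed exponential rate, which $\Lambda_\varepsilon$ dominates. Every solution starting near the graph stays within

$$Ce^{-\Lambda_\varepsilon t/2}\,\|y(0)-\sigma_\varepsilon(x(0))\|$$

of a solution on it.

The integral gives $\|\sigma_\varepsilon\|\le C\Lambda_\varepsilon^{\alpha-1}\to0$. Thus $G_\varepsilon\to F$ uniformly on $B$, and the $C^{r+1}$ bound upgrades this to $C^r$ convergence.

If a solution starts near the image of a trapped point, its companion on the graph also starts near that image, and so remains over $B$. Both solutions then stay where the cutoff equals 1. This proves property 2. ∎

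## S2. From Planar Graphs to Containers

*Proof of Lemma 2.* **Geometry.** Let the graph have $N$ vertices, and merge parallel edges. By Fáry's theorem it has a planar drawing with straight edges. Place a disc of area $m_a$ at vertex $a$, having first enlarged the drawing so that the discs are disjoint and meet only their own edges.

Along edge $ab$, let the coordinate $s$ run from $0$ at the first circle to $\ell=\ell_{ab}$ at the second. Add a rectangle $-h<s<\ell+h$ of width $h\gamma_{ab}\ell$, centered on the edge. Smooth each corner by adding a fillet of size $O(h)$, keeping its neighborhood uniformly Lipschitz after magnification by $1/h$.

Call this domain $D_h$ and set $\Omega_h=\sqrt h\,D_h$. We take all norms on $D_h$, where $A$ has the form

$$\mathcal E(u,v)=h^{-1}\int_{D_h}\nabla u\cdot\nabla v.$$

Let $\bar u\in\mathbb R^N$ be the vector of disc averages of $u$. For $\xi\in\mathbb R^N$, let $I\xi$ interpolate linearly from $\xi_a$ to $\xi_b$ over $h^{1/3}\le s\le\ell-h^{1/3}$ in each channel, and equal $\xi_a$ on the remaining piece around disc $a$.

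**Two estimates.** With $E=\mathcal E(u,u)^{1/2}$, we claim

$$
\|u-I\bar u\|_{L^6}\le Ch^{1/6}E,\qquad
|\mathcal E(u,I\xi)-\langle\bar u,L\xi\rangle|\le Ch^{1/6}E\,|\xi|.\tag{S1}
$$

On disc $a$, the Sobolev–Poincaré inequality gives $\|u-\bar u_a\|_{L^6}\le Ch^{1/2}E$. The part $-h<s<-h/2$ of a rectangle lies in that disc and has area of order $h^2$. By Hölder's inequality, the average of $u$ over this part is $\bar u_a+O(h^{1/6}E)$.

The cross-sectional average $v(s)$ of $u$ satisfies $\int|v'|^2ds\le CE^2$. Therefore

$$v(h^{1/3})=\bar u_a+O(h^{1/6}E),\qquad v(\ell-h^{1/3})=\bar u_b+O(h^{1/6}E),$$

and all values of $v$ lie within $CE$ of both $\bar u_a$ and $\bar u_b$. The channel contributes

$$\frac{\gamma_{ab}\ell}{\ell-2h^{1/3}}\big(v(\ell-h^{1/3})-v(h^{1/3})\big)(\xi_b-\xi_a)$$

to $\mathcal E(u,I\xi)$. This proves the second estimate.

For the first, stretch the rectangle to unit width. The gradient of the stretched function has $L^2$ norm at most $CE$, so the function lies within $CE$ of its mean in $L^6$. That mean is within $CE$ of $I\bar u$. Undoing the stretch supplies the factor $h^{1/6}$. The Sobolev–Poincaré inequality on the corner neighborhoods, scaled by $h$, extends the bound to the fillets.

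**Uniform embedding.** For small $h$, (S1) gives $\|u\|_{L^6}\le C(\|u\|_{L^2}+E)$, with $C$ depending only on the masses. By Varopoulos's theorem [19], this implies $\|e^{-t(1+A)}\|_{L^2\to L^\infty}\le C't^{-3/4}$, with $C'$ depending only on $C$. Integrating against $t^{s-1}$, and using exponential decay at large times, gives

$$\|u\|_{L^\infty}\le C_s\|u\|_{X^s}\qquad(s>3/4),\tag{S2}$$

uniformly in $h$.

**Low modes.** If $\bar u=0$, then (S1) gives $\|u\|_{L^2}^2\le Ch^{1/3}E^2$. By the min–max principle, the $(N+1)$th eigenvalue of $A$ is at least $ch^{-1/3}$. The test functions $I\xi$ show that the first $N$ eigenvalues stay bounded.

Let $\mathcal P$ project on these $N$ modes. Since $I\xi$ has bounded energy, $\|(1-\mathcal P)I\xi\|_{L^2}\to0$. Define $J\xi=\mathcal PI\xi+\text{const}$, choosing the $o(1)$ constant so that the mean of $J\xi$ is $\langle\xi,1\rangle/\langle1,1\rangle$.

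The function $J\xi$ has bounded energy and its disc averages tend to $\xi$. By (S1), $\|J\xi-I\xi\|_{L^6}\to0$. Consequently,

$$\int J\xi_1\cdots J\xi_k\to\langle\xi_1\cdots\xi_k,1\rangle\quad(k\le4),$$

$$\mathcal E(J\xi,J\eta)=\mathcal E(J\xi,I\eta)\to\langle\xi,L\eta\rangle.$$

So for small $h$, $J$ is an isomorphism onto the low modes that respects the mass constraint. Moreover,

$$J^{-1}AJ\to L,\qquad J^{-1}\mathcal P(J\xi_1\cdots J\xi_k)\to\xi_1\cdots\xi_k\quad(k\le3).\tag{S3}$$

**Reduction.** Decompose the state as $JU+y$ with $\mathcal Py=0$. On the high modes, take $Y=X^{0.9}\times X^{0.8}$, $\alpha=0.95$, and

$$
\begin{aligned}
\text{(M1):}\quad&\mathcal B=\operatorname{diag}(A^2,\delta A),&Y'&=X^{-1}\times X^{-0.15},\\
\text{(M2):}\quad&\mathcal B=\operatorname{diag}(A^2,\delta g^2A^2),&Y'&=X^{-1}\times X^{-1.1}.
\end{aligned}
$$

The spectral theorem gives the semigroup bounds of Lemma 1, with $\Lambda\to\infty$ as $h\to0$.

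By (S2), the polynomials in (2) map the phase space to $L^2$, with all derivatives uniformly bounded on bounded sets. The operator $A$ maps $L^2$ to $X^{-1}$. For the cross term $Aw$ in (M1), it maps $X^{0.9}$ to $X^{-0.1}\subset X^{-0.15}$. It is also uniformly bounded on the low modes. Hence all remaining terms satisfy the bounds of Lemma 1.

At $y=0$, the equation for $U$ converges coefficient by coefficient to the graph system, by (S3). Lemma 1 now gives the carried fields, with $\Psi(U)=JU+o(1)$ in the phase space. The statements on disc averages and on the $L^\infty$ norm follow from (S2) and (S3). ∎
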